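\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\com}[1]{\overline{#1}}

\begin{document}

\title{The Capacity and Entropy Rate of\\ Reverse-Complement Duplication of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Tolila and Schwartz proved that the binary reverse-complement string-duplication system with duplication length $2$ has full capacity and zero entropy rate. We study both quantities for every alphabet and every duplication length $k$. We show that the capacity is at most $2H_2(1/(2k))$, and that for every non-degenerate seed it equals $(\log_2(2ek)-o(1))/k$ as $k\to\infty$. In particular, full capacity is impossible over non-binary alphabets, and over the binary alphabet when $k\geq 5$. We then prove that the entropy rate vanishes if and only if $k$ is even. For odd $k$ it is $\log_2 k+O(1)$, and it does not depend on the alphabet.
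\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{uplication} mutations are a source of genomic diversity, and a source of errors when data is stored in living cells. String-duplication systems~\cite{FSB16} model them by repeatedly applying a copying rule to a seed string. The capacity of such a system measures how many strings can be reached. Its entropy rate~\cite{EFSB19} measures how much information is produced when the copied factors are chosen at random. We consider the reverse-complement rule, in which a factor of length $k$ is followed by a new copy of itself, reversed and complemented.

For this rule, both quantities have been studied only in small binary cases. When $k=1$ the capacity is full, and the entropy rate lies between $0.8689$ and $0.9067$~\cite{EFSB19}. Ben-Tolila and Schwartz~\cite{BS22} characterized full expressiveness for all parameters. For $k=2$ and the seed $00$ they proved that the capacity is full and the entropy rate is zero. They suggested that their proof of full capacity might extend to all alphabets and lengths, and asked whether the entropy rate still vanishes for larger $k$. For reversal without complementation, \cite{FSB16} gives a capacity lower bound of $1/k$ for non-palindromic seeds of length $k$, and numerical lower bounds for $k=2,3$.

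Later work on this rule has concentrated on error correction~\cite{YS25,SG26,Z26}. In particular, Zabokritskiy~\cite{Z26} showed that for even $k$, complementing every other letter turns the rule into plain reversal. Limit theorems for factor frequencies are known for tandem and interspersed duplication~\cite{LSBF20}, and for rules that replace single letters by words~\cite{E24,KE26}. These do not cover reversed copies of overlapping factors.

Our contributions hold over every alphabet. First, we bound the capacity by $2H_2(1/(2k))$, where $H_2$ is the binary entropy function. Thus the suggestion of~\cite{BS22} fails: full capacity requires a binary alphabet and $k\leq 4$, and it never occurs over the DNA alphabet. Second, we show that the bound is asymptotically exact, including its second-order term:
\[ k\cdot\ccap=\log_2(2ek)-O(k^{-1/20}) \]
for every non-degenerate seed. Third, we prove that the entropy rate is zero exactly when $k$ is even, with a polynomial rate of decay, and that for odd $k$ it lies between $\log_2(k/(5e))$ and $\log_2(2ek)$. We do not decide whether the binary systems with $k=3$ and $k=4$ have full capacity. They are the only cases of that question left open.

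Section~\ref{sec:prelim} fixes the notation. The capacity is treated in Section~\ref{sec:cap} and the entropy rate in Section~\ref{sec:ent}. Section~\ref{sec:conc} lists the remaining questions.

\section{Preliminaries}
\label{sec:prelim}

Let $\Sigma$ be a finite alphabet with a \emph{complement}, that is, an involution $a\mapsto\com{a}$ without fixed points. We write $\log$ for $\log_2$. For a string $x=x_0\dots x_{n-1}$, let $x[i,j)=x_i\dots x_{j-1}$ and $\theta(x)=\com{x_{n-1}}\dots\com{x_0}$. \emph{Position} $c$ of $x$ is the gap between $x_{c-1}$ and $x_c$.

Fix $k\geq1$. Position $c$ is \emph{legal} if $k\leq c\leq|x|$, and the duplication there produces
\[ T_c(x)=x[0,c)\;\theta\bigl(x[c-k,c)\bigr)\;x[c,|x|). \]
We call the $k$ inserted letters the \emph{block}. For example, over the DNA alphabet with $k=3$ we have $T_4(\mathsf{GATCA})=\mathsf{GATC\underline{GAT}A}$. A \emph{site} of a string $w$ is a position $c$ with $w[c,c+k)=\theta(w[c-k,c))$. Thus $c$ is always a site of $T_c(x)$.

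Let $D^m(x)$ be the set of strings obtained from $x$ by $m$ duplications. For a seed $s$, always of length at least $k$, the system and its capacity are
\[ S_k(s)=\bigcup_{m\geq0}D^m(s),\qquad \ccap(S_k(s))=\limsup_{m\to\infty}\frac{\log|D^m(s)|}{km}. \]
The capacity is \emph{full} if it equals $\log|\Sigma|$. A seed is \emph{degenerate} if $k$ is even and $s_{i+1}=\com{s_i}$ for all $i$. In that case $|D^m(s)|=1$ for all $m$. We use the following results.

\begin{theorem}[\cite{BS22}]
\label{th:bs}
Let $\Sigma=\Z_2$. If $k\geq2$ and $s$ is non-degenerate, then every binary string is a factor of some string in $S_k(s)$. Moreover, $\ccap(S_2(00))=1$.
\end{theorem}

Finally, define
\[ \gamma_k=\frac{(2k)^{2k}}{(2k-1)^{2k-1}}<2ek,\qquad\text{so that}\qquad \log\gamma_k=2kH_2\Bigl(\frac1{2k}\Bigr)=\log(2ek)-O(1/k). \]
We recall from~\cite[Ch.~10]{MS77} that for $0<m<n$,
\begin{equation}
\label{eq:binom}
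\frac{2^{nH_2(m/n)}}{\sqrt{8m}}\leq\binom{n}{m}\leq 2^{nH_2(m/n)}.
\end{equation}

\section{Capacity}
\label{sec:cap}

We count derivations rather than strings. Duplications that are far apart commute, and up to this commutation there are only about $\gamma_k^m$ derivations of length $m$. This gives the upper bound. For the lower bound we show that, when $k$ is large, sufficiently many derivations can be read back from their outcomes.

\subsection{An Upper Bound}

The next lemma adapts the reordering argument that Alon, Bruck, Farnoud and Jain~\cite{ABFJ17} used for tandem deduplications.

\begin{lemma}
\label{lem:normal}
For every seed $s$ and every $m\geq1$, we have $|D^m(s)|\leq\binom{|s|+2km}{m}$.
\end{lemma}

\begin{IEEEproof}
If $c'\geq c+2k$, then the factor copied by $T_{c'}$ in $T_c(x)$ lies to the right of the block, and so $T_{c'}(T_c(x))=T_c(T_{c'-k}(x))$. This exchange lowers the sum of the positions in a derivation. Hence every string in $D^m(s)$ has a derivation at positions $c_1,\dots,c_m$ with $c_{j+1}\leq c_j+2k-1$ for all $j$. Such a sequence is determined by the $m$ non-negative integers $|s|-c_1$ and $c_j+2k-1-c_{j+1}$, $1\leq j<m$. Their sum is at most $|s|+(2k-1)m$, and the number of such $m$-tuples is $\binom{|s|+2km}{m}$.
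\end{IEEEproof}

Together with~\eqref{eq:binom}, this proves the following.

\begin{theorem}
\label{th:upper}
For every alphabet, every $k$ and every seed,
\[ \ccap(S_k(s))\leq\frac{\log\gamma_k}{k}=2H_2\Bigl(\frac1{2k}\Bigr). \]
\end{theorem}

\begin{corollary}
\label{cor:full}
Suppose $(|\Sigma|,k)\notin\{(2,3),(2,4)\}$. Then $S_k(s)$ has full capacity if and only if $|\Sigma|=2$, $k\leq2$, and $s$ is non-degenerate.
\end{corollary}

\begin{IEEEproof}
The bound of Theorem~\ref{th:upper} decreases with $k$. It is below $1.623$ for $k=2$ and below $0.938$ for $k=5$. This rules out $|\Sigma|\geq4$ with $k\geq2$, and $|\Sigma|=2$ with $k\geq5$.

If $k=1$, each seed letter $a$ generates only strings over $\{a,\com{a}\}$, and it generates all those that begin with $a\com{a}$. The capacity is therefore $1$. If $k=2$, a non-degenerate binary seed contains $00$ or $11$, so Theorem~\ref{th:bs} applies. Degenerate seeds have capacity zero.
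\end{IEEEproof}

\subsection{A Matching Lower Bound}

We first reduce the problem to the descendants of one convenient binary string. A similar concatenation argument underlies the numerical bounds in~\cite{FSB16}.

\begin{lemma}
\label{lem:blocks}
Let $k\geq2$ and let $s$ be a non-degenerate seed over any alphabet. Let $v\in\Z_2^k$ and $u=(v\,\theta(v))^\Lambda$ with $\Lambda\geq1$. Then for every $M\geq 1$,
\[ k\cdot\ccap(S_k(s))\geq\frac{\log|D^M(u)|}{M+2\Lambda}. \]
\end{lemma}

\begin{IEEEproof}
A complement-preserving map $\Sigma\to\Z_2$ commutes with duplications, so it cannot increase the capacity. If $s_{i+1}\neq\com{s_i}$, we can choose the map to send $s_i$ and $s_{i+1}$ to the same bit. We may therefore assume that $s$ is binary and non-degenerate.

By Theorem~\ref{th:bs}, some descendant of $s$ contains $v$. Duplicating the most recent block again and again turns this factor into $u^N$, for any $N$. Each copy of $u$ may now be replaced independently by any member of $D^M(u)$. This gives $|D^M(u)|^N$ strings of length $N(M+2\Lambda)k+O(1)$.
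\end{IEEEproof}

For the rest of this subsection $k$ is sufficiently large, and
\[ M=\lfloor k^{1/19}\rfloor,\quad B=M^4,\quad \Lambda=\lceil2\ln M\rceil+1,\quad \ell=\lceil4\log k\rceil+3,\quad t=(2B+1)\ell. \]
In particular, $t\leq 3B^2$ and $4t\leq k$.

We keep track of where each letter came from by using $2k$ formal letters $a_0,\dots,a_{k-1},\com{a_0},\dots,\com{a_{k-1}}$. Put $V=a_0\dots a_{k-1}$ and $U=(V\theta(V))^\Lambda$. A \emph{piece} is a factor of $V$ or of $\theta(V)$. A string $v\in\Z_2^k$ defines the complement-preserving map $\varphi(a_i)=v_i$. We choose $v$ so that $\varphi$ is injective on pieces of length $\ell$.

Such a $v$ exists. If $v$ is uniformly random, two distinct pieces of length $\ell$ from the same string have equal images with probability $2^{-\ell}$. For one piece from each string, equality either is impossible or imposes conditions on at least $\ell/2$ disjoint pairs of bits. The union bound gives $2k^2\,2^{-\ell/2}<1$.

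Let $X$ be a string of formal letters. A position $p$ with $0<p<|X|$ is a \emph{break} if $X_{p-1}X_p$ is not a piece. A factor without breaks is a piece. The \emph{shifts} and \emph{axes} of $X$ are
\[ R(X)=\{p'-p : p<p',\ X_p=X_{p'}\},\qquad A(X)=\{p+p'+1 : X_p=\com{X_{p'}}\}. \]

\begin{lemma}
\label{lem:transfer}
Suppose $X$ has at most $B$ breaks, and let $x=\varphi(X)$.
\begin{enumerate}
\item $|R(X)|\leq B^2$ and $|A(X)|\leq B^2$.
\item If $r\geq1$ and $x_{p+r}=x_p$ for $t$ consecutive values of $p$, then $r\in R(X)$.
\item If $x_{a-1-p}=\com{x_p}$ for $t$ consecutive values of $p$, then $a\in A(X)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The breaks cut $X$ into at most $B+1$ pieces. A single piece contributes no shift and no axis, and a pair of pieces contributes at most one of either. This proves the first claim.

For the other two, split the $t$ values of $p$ into $2B+1$ intervals of length $\ell$. Each interval matches two factors of $X$. Each break spoils at most two of these matches, so in some match both factors are pieces. By the choice of $v$, these two pieces are equal in the second claim, and are reverse complements of each other in the third.
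\end{IEEEproof}

Call $X$ \emph{clean} if $R(X)$ is disjoint from $[1,2t]\cup[k-2t,k+2t]$. Call $c$ \emph{bad} for $X$ if at least one of the following holds modulo $k$:
\[ 2c\in A(X)+[-2t,2t],\qquad 4c\in A(X)+A(X),\qquad 2c\in A(X)-R(X). \]
If $X$ has at most $B$ breaks, then the number of bad residues modulo $k$ is at most
\begin{equation}
\label{eq:bad}
2(4t+1)B^2+4B^4+2B^4\leq 32B^4.
\end{equation}

\begin{lemma}
\label{lem:step}
Let $X$ be clean with at most $B$ breaks, and let $c$ be legal and not bad. Then $Y=T_c(X)$ is clean, and $\varphi(Y)$ has no site strictly between $c$ and $c+2k$.
\end{lemma}

\begin{IEEEproof}
Suppose $Y$ has two equal letters at a distance $r\in[1,2t]\cup[k-2t,k+2t]$. If both are in the block, or both are on the same side of it, then $r\in R(X)$. If they are on opposite sides, then $r-k\in R(X)\cap[1,2t]$. Both cases contradict the cleanness of $X$. Otherwise one letter has an index $i$ in the block and the other has an index $i'$ outside it. Since $Y_i=\com{X_{2c-1-i}}$, some axis of $X$ is congruent to $2c+i'-i=2c\pm r$ modulo $k$, and so $c$ is bad. Hence $Y$ is clean.

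Now let $x=\varphi(X)$ and $y=\varphi(Y)$, and suppose $c+d$ is a site of $y$, with $0<d<2k$. Then $y_{c+j}=\com{y_{c+j'}}$ whenever $j+j'=2d-1$ and $d-k\leq j<d+k$. The letter $y_{c+j}$ equals $x_{c+j}$ to the left of the block ($j<0$), $\com{x_{c-1-j}}$ in the block ($0\leq j<k$), and $x_{c+j-k}$ to its right ($j\geq k$). We sort the relations by the locations of $j$ and $j'$. The last column below is the conclusion of Lemma~\ref{lem:transfer} when there are at least $t$ consecutive values of $j$.
\[
\begin{array}{c|l|l|l|l}
 & \text{locations} & \text{range of } d & \text{number of values of } j & \text{conclusion}\\ \hline
\text{(a)} & \text{left, block} & d<k/2 & k-2d & 2d\in R(X)\\
\text{(b)} & \text{block, block} & d<k & 2\min(d,k-d) & 2c-2d\in A(X)\\
\text{(c)} & \text{left, right} & d<k & \min(d,k-d) & 2c+2d-k\in A(X)\\
\text{(d)} & \text{block, right} & d>k/2 & \min(2d-k,2k-d) & 2d-k\in R(X)\\
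\text{(e)} & \text{right, right} & d>k & 2(d-k) & 2c+2d-2k\in A(X)
\end{array}
\]
Every value of $d$ leads to a contradiction, with congruences taken modulo $k$:
\begin{itemize}
\item If $d\leq t$, then $X$ is not clean, by (a).
\item If $t<d<k-t$, then $4c\in A(X)+A(X)$, by (b) and (c).
\item If $|d-k|\leq t$, then $X$ is not clean, by (d).
\item If $k+t<d<2k-t$, then $2c\in A(X)-R(X)$, by (d) and (e).
\item If $d\geq2k-t$, then $2c\in A(X)+[-2t,2t]$, by (e).
\end{itemize}
\end{IEEEproof}

\begin{lemma}
\label{lem:count}
For $u=\varphi(U)$ and $k$ sufficiently large, $|D^M(u)|\geq\gamma_k^M/M^2$.
\end{lemma}

\begin{IEEEproof}
Given non-negative integers $\xi=(\xi_1,\dots,\xi_M)$, put
\[ c_0=|U|-k,\qquad c_j=c_{j-1}+\xi_j-k+1,\qquad X^{(0)}=U,\qquad X^{(j)}=T_{c_j}(X^{(j-1)}), \]
where $X^{(j)}$ is defined as long as all positions so far are legal. Let $W$ be the set of those $\xi$ with $\xi_1+\dots+\xi_j\leq(2k-1)j$ for all $j$. This condition says exactly that $c_j\leq|U|+(j-1)k$. Call $\xi\in W$ \emph{good} if, for all $1\leq j\leq M$,
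\begin{enumerate}
\item[(G1)] $c_j\geq k$,
\item[(G2)] $X^{(j-1)}$ has at most $B$ breaks, and
\item[(G3)] $c_j$ is not bad for $X^{(j-1)}$.
\end{enumerate}

\textbf{Step 1: Good sequences give distinct strings.} We claim that for a good sequence, $X^{(j)}$ is clean and $c_j$ is the rightmost site of $\varphi(X^{(j)})$. This holds for $j=0$, since the shifts of $U$ are multiples of $2k$ and $u$ ends with $v\theta(v)$. Assume it for $j-1$. By Lemma~\ref{lem:step}, $X^{(j)}$ is clean, and any site of $\varphi(X^{(j)})$ beyond $c_j$ is at some $c'\geq c_j+2k$. But then $c'-k$ is a site of $\varphi(X^{(j-1)})$ and $c'-k\geq c_j+k>c_{j-1}$, a contradiction. Thus $\xi$ is recovered from $\varphi(X^{(M)})$ by repeatedly undoing the duplication at the rightmost site.

\textbf{Step 2: The set $W$ is large.} There are $\binom{2kM}{M}$ sequences $\xi$ whose sum is at most $(2k-1)M$. As in the cycle lemma~\cite{DM47}, each has a cyclic shift in $W$: start just after a maximum of the partial sums of $\xi_i-(2k-1)$. By~\eqref{eq:binom},
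\[ |W|\geq\frac1M\binom{2kM}{M}\geq\frac{\gamma_k^M}{3M^{3/2}}. \]

\textbf{Step 3: Most of $W$ is good.} Let the $\xi_j$ be independent, with $\Pr(\xi_j=i)=\frac1{2k}(1-\frac1{2k})^i$ for $i\geq0$. Every member of $W$ has probability at least $\gamma_k^{-M}$. It therefore suffices to show that the members of $W$ that are not good have total probability $O(M^{-2})$.

For (G1), note that
\[ \E\,e^{-(\xi_j-k+1)/k}=\frac{e^{(k-1)/k}}{2k-(2k-1)e^{-1/k}}\longrightarrow\frac e3<1 \qquad (k\to\infty). \]
Since $c_0-k=(2\Lambda-2)k$, Markov's inequality gives $\Pr(c_j<k)\leq e^{2-2\Lambda}\leq M^{-4}$. So (G1) fails with probability at most $M^{-3}$.

For (G2), let $b_j$ be the supremum, over integers $i$, of the probability that $X^{(j)}$ is defined and has a break at $c_{j+1}+i$. The string $U$ has fewer than $2\Lambda$ breaks, and $\xi_1$ takes no value with probability above $1/(2k)$. Hence $b_0\leq\Lambda/k$.

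Let $j\geq1$ and $i\notin\{0,k\}$. Position $c_j+i$ is a break of $X^{(j)}$ if and only if $c_j+i'$ is a break of $X^{(j-1)}$, where $i'=i$ for $i<0$, $i'=-i$ for $0<i<k$, and $i'=i-k$ for $i>k$. Averaging over the independent increment $\xi_{j+1}$ gives $b_j\leq b_{j-1}+2/(2k)$, and so $b_j\leq(\Lambda+j)/k$.

A duplication adds at most two breaks besides those it copies. In expectation, step $j+1$ therefore adds at most $2+kb_j\leq2+\Lambda+j$ breaks. The expected total is at most $2\Lambda+M(2+\Lambda+M)\leq2M^2$. By Markov's inequality, some $X^{(j)}$ has more than $B$ breaks with probability at most $2M^{-2}$.

For (G3), condition on $\xi_1,\dots,\xi_{j-1}$. Then $c_j$ lies in any given residue class modulo $k$ with probability at most
\[ \frac{1/(2k)}{1-(1-1/(2k))^k}\leq\frac2k. \]
By~\eqref{eq:bad}, the probability that (G2) holds but (G3) fails at some step is at most $64MB^4/k\leq64M^{-2}$.

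The number of good sequences is thus at least $\gamma_k^M\bigl(\frac13M^{-3/2}-67M^{-2}\bigr)$, which exceeds $\gamma_k^M/M^2$ for large $k$.
\end{IEEEproof}

\begin{theorem}
\label{th:cap}
There is an absolute constant $C$ such that, for every alphabet, every $k$ and every non-degenerate seed,
\[ \frac{\log(2ek)-Ck^{-1/20}}{k}\leq\ccap(S_k(s))<\frac{\log(2ek)}{k}. \]
\end{theorem}

\begin{IEEEproof}
The upper bound follows from Theorem~\ref{th:upper}. For large $k$, Lemmas~\ref{lem:blocks} and~\ref{lem:count} give
\[ k\cdot\ccap(S_k(s))\geq\frac{M\log\gamma_k-2\log M}{M+2\Lambda}=\log\gamma_k-O\bigl(k^{-1/19}\log^2k\bigr). \]
The remaining values of $k$ are covered by enlarging $C$.
\end{IEEEproof}

\section{Entropy Rate}
\label{sec:ent}

We use the cyclic random model of~\cite{BS22}. Let $S(0)=s$ and $L_n=|s|+kn$. At time $n$, a position $c_n$ is drawn uniformly from $\{1,\dots,L_n\}$, independently of the past, and $S(n+1)=T_{c_n}(S(n))$. If $c_n<k$, the copied factor wraps around the end of the string. The entropy rate is
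\[ h_k(s)=\limsup_{n\to\infty}\frac1nH(S(n)). \]
Another convention for where a cyclic string starts would change $H(S(n))$ by at most $\log L_n$. In this section all strings are extended periodically to indices in $\Z$, sites refer to these extensions, and implied constants may depend on $k$ and $s$.

The argument has two parts. First, we show that neighboring letters almost always descend from the same seed letter. All but $o(n)$ of the entropy then lies in the parity of the number of times each letter was complemented. For even $k$ this parity is forced. Second, we bound the entropy gained in one step in terms of the spacing of sites, which for odd $k$ is typically of order $k$.

\subsection{Common Ancestors}

We follow pairs of letters backwards in time, as is customary for voter models~\cite{L85}. For a duplication at position $c$ in a string of length $L$, define the \emph{parent map} $p_c:\Z\to\Z$ by
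\[ p_c(c+j)=\begin{cases} c+j, & -L\leq j<0,\\ c-1-j, & 0\leq j<k,\\ c+j-k, & k\leq j<L+k,\end{cases}\qquad p_c(i+L+k)=p_c(i)+L. \]
The \emph{ancestor map} is $\pi_n=p_{c_0}\circ\dots\circ p_{c_{n-1}}$. Let $\sigma_n(i)\in\Z_2$ be the parity of the number of steps at which the lineage of index $i$ lies in the block or in one of its periodic copies. Then $S(n)_i$ equals $s_{\pi_n(i)}$ if $\sigma_n(i)=0$, and its complement otherwise.

For $d\geq0$, let $\delta_d(n)$ be the expected fraction of the indices $0\leq i<L_n$ with $\pi_n(i)\neq\pi_n(i+d)$.

\begin{lemma}
\label{lem:coalesce}
For every $k\geq1$, we have $\delta_1(n)=O(n^{-1/(11k)})$.
\end{lemma}

\begin{IEEEproof}
Write $L=L_n$ and $c=c_n$, and let $1\leq d\leq L$. The pairs $(c+j,c+j+d)$ with $-d\leq j<L+k-d$ represent all pairs at distance $d$ in one period of $S(n+1)$. The offsets of their parents from $c$ depend only on $j$ and $d$. Let $d_j$ be the distance between the two parents. Since $c$ is uniform and independent of $\pi_n$,
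\begin{equation}
\label{eq:rec}
L_{n+1}\,\delta_d(n+1)=\sum_j\delta_{d_j}(n).
\end{equation}

We have $d_j=d$ except in three situations. If only the right index is in the block, at offset $b$, then $d_j=|d-2b-1|$. If only the left index is in the block, at offset $b$, then $d_j=d+2b+1-k$. If the block lies strictly between the indices, then $d_j=d-k$.

For a function $f$ on the non-negative integers, put $\cG f(d)=\sum_j(f(d_j)-f(d))$. Explicitly,
\begin{align*}
\cG f(d)&=\sum_{r\in\{1-d,3-d,\dots,d-1\}}\bigl(f(|r|)+f(k+r)-2f(d)\bigr) &&(d\leq k),\\
\cG f(d)&=\sum_{b=0}^{k-1}\bigl(f(|d-2b-1|)+f(d+2b+1-k)-2f(d)\bigr)+(d-k)\bigl(f(d-k)-f(d)\bigr) &&(d>k).
\end{align*}
We evaluate $\cG$ on $\phi(d)=3^{-d}$ and $\iota(d)=d$.

For $1\leq d\leq k$, we have $\cG\phi(d)\geq\sum_r3^{-|r|}-2d\,3^{-d}$. This is $1/3$ for $d=1$, and at least $2/3-4/9=2/9$ for $d\geq2$. Since $\sum_r|r|\leq d^2/2$, we also have $\cG\iota(d)\leq dk-\frac32d^2\leq k^2/6$.

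For $d>k$, the numbers $d+2b+1-k$ have mean $d$, and all the other new distances are at most $d$. As $\phi$ is convex and decreasing, $\cG\phi(d)\geq0$. Moreover, $|d-2b-1|-d$ is non-increasing in $d$, and its sum over $b$ is at most $-k^2/2$ when $d=k$. Hence $\cG\iota(d)\leq-k^2/2-k(d-k)\leq-kd/2$.

Now take
\[ f(d)=1-3^{-d}+\frac{d}{2k^2}. \]
For $1\leq d\leq k$ we obtain $\cG f(d)\leq-5/36$ and $f(d)\leq3/2$. For $d>k$ we obtain $\cG f(d)\leq-d/(4k)$ and $f(d)\leq3d/(2k)$. In both cases $\cG f(d)\leq-f(d)/11$.

Let $K_0=4k^2$ and $K_{n+1}=K_n\bigl(1-\frac1{11L_{n+1}}\bigr)$. We prove by induction that $\delta_d(n)\leq K_nf(d)$ for all $d\geq0$. This is clear for $d=0$ and for $n=0$. For $1\leq d\leq L_n$, \eqref{eq:rec} gives
\[ \delta_d(n+1)\leq K_n\Bigl(f(d)+\frac{\cG f(d)}{L_{n+1}}\Bigr)\leq K_{n+1}f(d). \]
For $d>L_n$, note that $K_nL_n$ is non-decreasing and that $L_n\geq L_{n+1}/2$. Thus $K_{n+1}f(d)\geq K_{n+1}L_{n+1}/(4k^2)\geq1$, and the bound is trivial. Finally, $K_n=O(n^{-1/(11k)})$.
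\end{IEEEproof}

Let $z_n$ be the string $(\pi_n(i)\bmod 2|s|)_{0\leq i<L_n}$. Its expected number of runs is at most $L_n\delta_1(n)+1$. Describing the number of runs, and the length and letter of each, gives
\begin{equation}
\label{eq:z}
H(z_n)\leq\log L_n+\bigl(L_n\delta_1(n)+1\bigr)\log(2|s|L_n)=O\bigl(n^{1-1/(11k)}\log n\bigr).
\end{equation}

\begin{corollary}
\label{cor:inv}
The entropy rate $h_k(s)$ depends only on $k$ and on $|s|\bmod k$. In particular, it does not depend on the alphabet.
\end{corollary}

\begin{IEEEproof}
Given $z_n$, the strings $S(n)$ and $\sigma_n$ determine each other. By~\eqref{eq:z}, $H(S(n))=H(\sigma_n)+o(n)$, and the law of $\sigma_n$ depends only on $k$ and $|s|$. Conditioning on $S(1)$ changes the entropy by at most $\log|s|$, and replaces the seed by one of length $|s|+k$.
\end{IEEEproof}

\subsection{The Spacing of Sites}

If $c$ is a site of $w$, let $g(w,c)\geq1$ be the distance to the next site on its right. Put $g_n=g(S(n+1),c_n)$.

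\begin{lemma}
\label{lem:inc}
For every $k\geq1$, we have $H(S(n))\geq\sum_{j<n}\E\log g_j-\log(L_n/L_0)$.
\end{lemma}

\begin{IEEEproof}
The pairs $(S(j),c_j)$ and $(S(j+1),c_j)$ determine each other. Therefore
\[ H(S(j+1))=H(S(j))+\log L_j-H(c_j\mid S(j+1)). \]
For a fixed $w$, the numbers $g(w,c)/|w|$ form a probability distribution on the sites in one period. By Gibbs' inequality, $H(c_j\mid S(j+1))\leq\E\log(L_{j+1}/g_j)$. Summing over $j$ completes the proof.
\end{IEEEproof}

Two close sites force periodicity. The parity argument in the next lemma is related to the one that makes decoding possible for odd $k$ in~\cite{BS22}.

\begin{lemma}
\label{lem:period}
Suppose $g(T_c(x),c)=d$ with $2d\leq k$. Then $x[c-k,c)$ has period $2d$. Moreover:
\begin{enumerate}
\item If $k$ is odd, then $x_{c+j}\neq x_{c+j-2d}$ for some $0\leq j<d$.
\item If $d=1$, then $x[c-k,c)$ alternates between a letter and its complement. Also, $x_c=\com{x_{c-1}}$ for even $k$, and $x_c=x_{c-1}$ for odd $k$.
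\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $w=T_c(x)$. Reflecting about $c$ and then about $c+d$ gives $w_i=w_{i+2d}$ for $c-k\leq i<c+k-d$. So $w[c-k,c+k+d)$ is part of a $2d$-periodic sequence $P$. The site at $c$ shows that
\[ P_i=\com{P_{i'}}\qquad\text{whenever } i+i'+1\equiv2c\pmod{2d}. \]
We have $x_i=P_i$ for $c-k\leq i<c$, and $x_{c+j}=P_{c+k+j}$ for $0\leq j<d$. This proves the periodicity and the second item.

If $k$ is odd, choose $0\leq j<d$ with $2j+k+1\equiv0\pmod{2d}$. Then $x_{c+j}=P_{c+k+j}=\com{P_{c+j}}=\com{x_{c+j-2d}}$, which proves the first item.
\end{IEEEproof}

\begin{lemma}
\label{lem:gap}
Let $k\geq3$ be odd. Then $\Pr(g_n=1)\leq1/k$, and $\Pr(g_n\leq y)\leq5y/k$ for every $y>0$.
\end{lemma}

\begin{IEEEproof}
Condition on $S(n)=x$. For an integer $m\geq1$, let $C_m$ be the periodic set of all $c\in\Z$ with $g(T_c(x),c)\leq m$. We must bound its density.

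If $c\in C_1$, then $x_c=x_{c-1}$. For $c<c'<c+k$, the factor $x[c'-k,c')$ is therefore not alternating, and so $c'\notin C_1$. Thus $C_1$ has density at most $1/k$.

For the second claim we may assume that $y=m$ is an integer with $5m\leq k$. Suppose $c,c'\in C_m$ and $m\leq c'-c\leq k-4m$, and let $d,d'\leq m$ be the corresponding values of $g$. Take $j$ from the first item of Lemma~\ref{lem:period}, applied to $c$. Choose $i\in[c-2d',c)$ with $i\equiv c+j\pmod{2d'}$. The indices $c+j$, $i$, $i-2d$ and $c+j-2d$ all lie in $[c'-k,c')$, where $x$ has period $2d'$. The indices $i$ and $i-2d$ also lie in $[c-k,c)$, where $x$ has period $2d$. Hence
\[ x_{c+j}=x_i=x_{i-2d}=x_{c+j-2d}, \]
contrary to the choice of $j$. It follows that any $k-4m+1$ consecutive integers contain at most $m$ members of $C_m$. The density of $C_m$ is at most $m/(k-4m+1)\leq5m/k$.
\end{IEEEproof}

\subsection{Even and Odd Duplication Lengths}

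We can now determine when the entropy rate vanishes. The parity fact that opens the next proof is the one behind the equivalence of~\cite{Z26}.

\begin{theorem}
\label{th:even}
Let $k$ be even. For every alphabet and every seed,
\[ H(S(n))=O\bigl(n^{1-1/(11k)}\log n\bigr), \]
and hence $h_k(s)=0$. If $k\geq4$ and $s$ is non-degenerate, then also $H(S(n))=\Omega(n^{1-2/k})$.
\end{theorem}

\begin{IEEEproof}
Since $k$ is even, $i-p_c(i)$ is odd exactly when $i$ lies in the block or in one of its periodic copies. Thus $\sigma_n(i)\equiv i-\pi_n(i)\pmod2$. So $S(n)$ is a function of $z_n$, and the upper bound follows from~\eqref{eq:z}.

For the lower bound, call a position $c$ of $x$ a \emph{defect} if $x_c\neq\com{x_{c-1}}$. Let $Z_n$ be the number of defects in one period of $S(n)$, so that $Z_0\geq1$. A duplication at $c$ copies the defects among the $k-1$ positions inside the copied factor, and destroys at most the defect at $c$. Therefore
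\[ \E Z_{n+1}\geq\Bigl(1+\frac{k-2}{L_n}\Bigr)\E Z_n, \]
which gives $\E Z_n=\Omega(n^{1-2/k})$. By Lemma~\ref{lem:period}, $g_n\geq2$ whenever $c_n$ is a defect. Hence $\E\log g_n\geq\E Z_n/L_n=\Omega(n^{-2/k})$, and Lemma~\ref{lem:inc} completes the proof.
\end{IEEEproof}

\begin{theorem}
\label{th:odd}
Let $k$ be odd. For every alphabet and every seed,
\[ \max\Bigl\{\frac23,\ \log\frac{k}{5e}\Bigr\}\leq h_k(s)\leq\log\gamma_k<\log(2ek). \]
\end{theorem}

\begin{IEEEproof}
For $k=1$, Corollary~\ref{cor:inv} shows that $h_1(s)$ equals the entropy rate of the binary system with seed $0$. This is at least $0.8689$ by~\cite{EFSB19}.

Let $k\geq3$. The first part of Lemma~\ref{lem:gap} gives $\E\log g_n\geq1-1/k\geq2/3$. The second part says that $g_n$ stochastically dominates a uniform random variable on $[0,k/5]$, so that $\E\log g_n\geq\log(k/(5e))$. The lower bound now follows from Lemma~\ref{lem:inc}.

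For the upper bound, let $\omega$ be the number of the first $n$ steps that occur at a position smaller than $k$. Then $\E\omega=\sum_{j<n}(k-1)/L_j=O(\log n)$. Regard each such step as the insertion of a prescribed string of length $k$. The exchange in the proof of Lemma~\ref{lem:normal} remains valid when the earlier of the two steps is of this kind, and it does not change $\omega$. Given $\omega$, there are therefore at most $\binom{|s|+2kn}{n}|\Sigma|^{k\omega}$ possible outcomes. Consequently
\[ H(S(n))\leq\log(n+1)+\log\binom{|s|+2kn}{n}+k\log|\Sigma|\cdot\E\omega=n\log\gamma_k+o(n). \]
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

The two properties found in~\cite{BS22} for the binary system with $k=2$ have different explanations. Full capacity requires small parameters, because a duplication can contribute at most $\log(2ek)$ bits on average while it adds $k$ letters. For large $k$ this amount is attained up to $o(1)$, even over the binary alphabet. Zero entropy rate is a matter of parity: it holds for all even $k$ and fails for all odd $k$. For even $k\geq4$ and a non-degenerate seed, the entropy still grows as $n^{1-\Theta(1/k)}$.

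Several questions remain. Corollary~\ref{cor:full} leaves out the binary systems with $k=3$ and $k=4$. There Theorem~\ref{th:upper} gives about $1.30$ and $1.09$, which is weaker than the trivial bound, and we were unable to decide whether the capacity is full. For fixed $k\geq2$ we also do not know the exact value of the capacity in any non-degenerate case where it is not full. Finally, it would be interesting to know whether $h_k(s)-\log k$ converges along odd $k$, and to find the exact exponent in Theorem~\ref{th:even}.

\end{document}
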